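\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}\newcommand{\fD}{\mathfrak D}
\newcommand{\fS}{\mathfrak S}\newcommand{\fT}{\mathfrak T}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\PB}{\mathcal P^{BRST}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

\title{A Short Proof of the Comparison Theorem for the\\ Quantum BRST and Dirac Constraint Methods}
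\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Costello's $C^*$-algebraic comparison of the BRST and Dirac constraint methods. The two methods disagree for Hamiltonian BRST with finitely many constraints that close, and for electromagnetism in the covariant Resolvent Algebra. They produce the same physical algebra for electromagnetism in the auxiliary Resolvent Algebra.

The proof rests on the fact that BRST physical vectors give zero expectation to every exact element. In each model one explicit family of exact elements then determines their ghost and constraint content.

The equivalence is obtained for all regular BRST states and on the whole domain of the superderivation. An accompanying claim, positivity of the physical space, is shown to need a continuity hypothesis and is proved under it.
\end{abstract}

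\section{Introduction}

This paper concerns two ways of imposing quantum constraints. The Dirac method, in the $C^*$-algebraic form of Grundling and Hurst \cite{GH} (the $T$-procedure), selects the states annihilated by the constraints and produces a physical algebra $\cP$. The BRST method adjoins ghosts and a nilpotent superderivation $\delta$ with charge $Q$. It produces an algebra $\PB$ from the action of $\Ker\delta$ on the cohomology of $Q$.

We recall the relevant history. The superderivation goes back to Becchi, Rouet and Stora \cite{BRS} and to Tyutin. Kugo and Ojima \cite{KO} developed the operator formalism for gauge fields, and the Hamiltonian version is described in \cite{HT}. The cohomology of $Q$ can be identified with $\cH_s=\Ker Q\cap\Ker Q^*$, also for unbounded charges \cite{HV}. It is usually found by computing the Laplacian $\{Q,Q^*\}$, as in Scharf \cite{Sch} for free gauge fields and van Holten \cite{vH} for compact Lie algebras. Landsman and Linden \cite{LL}, among others, observed that Hamiltonian BRST can select several copies of the Dirac space.

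Costello \cite{Co} placed both methods in one $C^*$-algebraic framework, treating quantum electromagnetism (QEM) with the Resolvent Algebra of Buchholz and Grundling \cite{BG1,BG2}. His main result, assembled in \cite[\S5.5.1]{Co}, has three parts:
\begin{itemize}
\item[(a)] Hamiltonian BRST with finitely many constraints that close selects multiple copies of the Dirac space and keeps the ghosts (Theorem \ref{th:ham} below).
\item[(b)] For QEM in the covariant Resolvent Algebra, $\cP\otimes1\subsetneq\PB\subseteq\cP\otimes\cA_g$, where $\cA_g$ is the ghost algebra (Theorem \ref{th:I}).
\item[(c)] For QEM in the auxiliary Resolvent Algebra, $\PB\cong\cP$, and both are the Resolvent Algebra of the transversal photons (Theorem \ref{th:II}).
\end{itemize}
We know of no other proof of this result. Later work on BRST reduction with involutions, such as \cite{EKW}, is set in formal deformation quantization.

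Most of the work in \cite{Co} goes into (c). For each strongly regular state, $\delta$ is extended to the unbounded fields and a charge is assembled from finite dimensional pieces. Their Laplacians are calculated, and the representation space is decomposed in order to find $\cH_s$. We avoid these steps. Every vector state of $\cH_s$ vanishes on $\Ran\delta$, and evaluating it on one family of bounded elements shows that it is a vacuum for the unphysical modes. Polarization then gives the physical algebra without a calculation of $\cH_s$. The same test settles (a), where a one-line identity replaces the Laplacian. The Dirac algebras come from a single homomorphism written down on generators.

One accompanying assertion of \cite{Co} has to be corrected. Together with (c) it is claimed that the Krein inner product is positive on $\cH_s$ for every strongly regular BRST state. For the QEM test functions used there this is false (Example \ref{ex:counter}). We prove it for the states which are continuous in the unphysical test functions, and determine exactly when it holds for all states. Statement (c) itself, including the agreement of the two involutions on $\PB$, is proved with no extra hypothesis.

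Section \ref{s:gen} contains the general definitions, and Section \ref{s:ham} proves (a). Section \ref{s:qem} constructs the two QEM models and their Dirac algebras. Sections \ref{s:I} and \ref{s:II} prove (b) and (c). We take definitions from \cite{Co}, but none of its results. Beyond textbook operator theory we use only the four facts about the Resolvent Algebra listed in Subsection \ref{ss:res}.

Our conventions are as follows:
\begin{itemize}
\item Inner products are linear in the second argument.
\item The symbol $\odot$ is the algebraic tensor product. Tensor signs and representations are omitted when the meaning is clear.
\end{itemize}

\section{General BRST Structures}\label{s:gen}

\subsection{Set-up}
The field algebra is $\cA=\cA_0\otimes\cA_g$, where $\cA_0$ is a unital $C^*$-algebra and the ghost algebra $\cA_g$ is a CAR algebra graded by ghost number. Let $\gamma$ be the ghost parity automorphism. An involutive $*$-automorphism $\alpha$, which preserves both factors and commutes with $\gamma$, defines the Krein involution $B^\dag:=\alpha(B^*)$. We write $\fS_g$ for the set of $\alpha$-invariant states of $\cA_g$ that vanish on elements of nonzero ghost number.

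The superderivation is a linear map $\delta:D\to\cA$, on a unital subalgebra $D$ stable under $\gamma$ and $\dag$, such that
\begin{equation}\label{eq:sd}
\delta(BB')=\delta(B)B'+\gamma(B)\delta(B'),\qquad \delta\gamma=-\gamma\delta,\qquad \delta(B)^\dag=-\delta(\gamma(B^\dag)).
\end{equation}
A $*$-subalgebra $D_1\subseteq D$ is also given.

\begin{definition}
A state $\nu$ of $\cA$ is \emph{invariant} if $\nu\circ\delta=0$. A \emph{BRST state} is an invariant state $\omega=\omega_1\otimes\omega_2$ with $\omega\circ\alpha=\omega$ and $\omega_2\in\fS_g$, whose GNS vector is cyclic for $D_1$. Its GNS data are denoted $(\pi_\omega,\cH_\omega,\Omega)$, and $J_\omega$ is the unitary $B\Omega\mapsto\alpha(B)\Omega$.
\end{definition}

\subsection{Charge and physical algebra}
The construction in part (i) below is standard, cf.\ \cite[Lemma 2.1]{Bu} and \cite[\S5.5]{Co}, where it is attributed to Grundling. Part (ii) is the observation on which our proof rests.

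\begin{lemma}\label{lm:charge}
Let $\omega$ be a BRST state. Then:
\begin{itemize}
\item[(i)] The formula $Q_\omega B\Omega:=\delta(B)\Omega$, $B\in D$, defines a closable operator with $J_\omega Q_\omega J_\omega\subseteq Q_\omega^*$. The space $\cH_s:=\Ker\overline{Q}_\omega\cap\Ker Q_\omega^*$ contains $\Omega$.
\item[(ii)] Every unit vector of $\cH_s$ defines an invariant state.
\item[(iii)] If $B=\gamma(B)$ and $B,B^*\in\Ker\delta$, then $B$ commutes with the projection $P_s$ onto $\cH_s$.
\end{itemize}
\end{lemma}
\begin{proof}
(i): By \eqref{eq:sd}, the equation $\omega(\delta(\gamma(B^\dag)B'))=0$ reads
\[
\ip{\delta(B)\Omega}{J_\omega B'\Omega}=\ip{B\Omega}{J_\omega\delta(B')\Omega},\qquad B,B'\in D.
\]
As $D\Omega$ is dense and $\delta(1)=0$, the assertions follow.

(ii): On $D\Omega$ we have $\delta(B)=Q_\omega B-\gamma(B)Q_\omega$. Given $\psi\in\cH_s$, choose $\psi_n\in D\Omega$ with $\psi_n\to\psi$ and $Q_\omega\psi_n\to0$. Since $Q_\omega^*\psi=0$, we get $\ip{\psi}{\delta(B)\psi_n}=-\ip{\psi}{\gamma(B)Q_\omega\psi_n}\to0$.

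(iii): Both $B$ and $B^*$ commute with $Q_\omega$, hence with $\overline Q_\omega$ and $Q_\omega^*$. So both preserve $\cH_s$.
\end{proof}

In our models $\delta^2=0$, so $\cH_s$ is naturally $\Ker\overline Q_\omega/\overline{\Ran Q_\omega}$.

\begin{definition}
For a nonempty set $\fS_W$ of BRST states, put
\[
\Phi(B):=\bigoplus_{\omega\in\fS_W}P_s\pi_\omega(B)|_{\cH_s}\quad(B\in\cA),\qquad \PB:=\overline{\Phi(\Ker\delta)},
\]
with closure in norm. This is the \emph{BRST physical algebra}. A BRST state satisfies the \emph{physicality condition} if $J_\omega=1$ on $\cH_s$, so that the Krein product $\ip{\cdot}{J_\omega\cdot}$ is positive there.
\end{definition}

\subsection{Dirac constraints}
Let $\mathcal C=\mathcal C^*\subset\cA_0$ be a set of constraints. The set $\fS_D$ of \emph{Dirac states} consists of the states whose GNS vector is annihilated by $\mathcal C$, and $\pi_D$ is the direct sum of their GNS representations. The $T$-procedure defines
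\begin{gather*}
\mathcal N:=\{B\in\cA_0\mid\omega(B^*B)=0\ \ \forall\omega\in\fS_D\},\qquad \mathcal D:=\mathcal N\cap\mathcal N^*,\\
\mathcal O:=\{B\in\cA_0\mid[B,\mathcal D]\subseteq\mathcal D\},\qquad\cP:=\mathcal O/\mathcal D.
\end{gather*}

\section{Hamiltonian BRST}\label{s:ham}

Repeated indices are summed in this section. The constraints are linearly independent selfadjoint elements $G_1,\dots,G_n\in\cA_0$, $n\ge1$, with $[G_a,G_b]=iC^c_{ab}G_c$. As in \cite{Co}, the constants $C^c_{ab}$ are real and totally antisymmetric. We assume that Dirac states exist.

The algebra $\cA_g$ is the full matrix algebra on the exterior algebra $\Lambda\C^n$. It is generated by the creators $\eta_a$, of ghost number one, and the annihilators $\rho_a=\eta_a^*$. The automorphism $\alpha$ exchanges $\eta_a$ and $\rho_a$ and fixes $\cA_0$. Put
\[
\Sigma_a:=-iC^c_{ab}\eta_b\rho_c,\qquad d:=\tfrac12\eta_a\Sigma_a,\qquad Q:=G_a\eta_a+d,\qquad\delta(B):=QB-\gamma(B)Q,
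\]
with $D=D_1=\cA$. Up to a factor $i$, both $Q$ and $d$ are Chevalley--Eilenberg differentials, so $Q^2=d^2=0$. Antisymmetry and the CARs give
\[
\Sigma_a=\Sigma_a^*=\alpha(\Sigma_a)=\{d,\rho_a\},\qquad d^*=\tfrac12\rho_a\Sigma_a,\qquad Q^\dag=Q.
\]
Let $e\in\cA_g$ be the projection onto $\bigcap_a\Ker\Sigma_a$, and let $r$ be its rank. Thus $e=1$ for abelian constraints. In a representation of $\cA_0$, let $p$ be the projection onto the Dirac space $\bigcap_a\Ker G_a$.

\begin{theorem}\label{th:ham}
Let $\fS_W$ be the set of all BRST states. Then:
\begin{itemize}
\item[(i)] $\fS_W=\{\omega_1\otimes\omega_2\in\fS_D\otimes\fS_g\mid\omega_2(e)=1\}\neq\emptyset$, and $P_s=p\otimes e$ for each of these states.
\item[(ii)] We have $r\ge2$, and the Krein product is indefinite on $\cH_s$. The algebra $\PB$ is not contained in the ghost free part $\overline{\Phi(\cA_0\otimes1)}$.
\item[(iii)] If $0$ is isolated in the spectrum of $G_aG_a$, e.g.\ if the only constraint is a projection, then $\PB\cong\cP\otimes M_r(\C)$. Its ghost number zero part is still larger than $\cP\otimes1$.
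\end{itemize}
\end{theorem}
\begin{proof}
(i): We use the Casimir homotopy familiar from Whitehead's lemma (cf.\ \cite{CE}):
\[
\{Q,G_a\rho_a\}=[G_b,G_a]\eta_b\rho_a+G_a(G_a+\Sigma_a)=G_aG_a .
\]
So in any representation, a vector $\psi\in\Ker Q\cap\Ker Q^*$ has $\sum_a\|G_a\psi\|^2=0$. On $\Ran p$ we have $Q=d$ and $Q^*=d^*$. As $d$ commutes with $\Sigma_a=\{d,\rho_a\}$, we also have $\{d,\Sigma_a\rho_a\}=\Sigma_a\Sigma_a$, and hence $\Ker d\cap\Ker d^*\subseteq\Ran e$. The formulas for $d$ and $d^*$ give the reverse inclusion. Therefore $\Ker Q\cap\Ker Q^*=\Ran(p\otimes e)$.

Since $\delta(Q^*)=QQ^*+Q^*Q$, a state is invariant exactly when its GNS vector lies in this space. For a BRST state we then have $Q_\omega=\pi_\omega(Q)$. Finally, $\omega_2=\mathrm{tr}(e\,\cdot)/r$ belongs to $\fS_g$.

(ii): Let $e_0,e_n$ be the projections onto degrees $0$ and $n$ of $\Lambda\C^n$. Each $\Sigma_a$ vanishes in these degrees, so $e_0+e_n\le e$. As $\alpha(e_0)=e_n$, the symmetry $J_\omega$ exchanges two nonzero orthogonal subspaces of $\cH_s$, so the Krein product is indefinite. The element $\tau=\eta_1\cdots\eta_n$ satisfies $Q\tau=\tau Q=0$ for reasons of degree. Hence $\Phi(\tau)=p\otimes\tau$ lies in $\PB$. It does not commute with $p\otimes e_0$, whereas $\Phi(\cA_0\otimes1)$ does.

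(iii): Now $p\in\cA_0$, and the Dirac states are the states of the corner $p\cA_0p$ composed with compression. Hence $\mathcal D=(1-p)\cA_0(1-p)$, $\mathcal O=\{p\}'$ and $\cP\cong p\cA_0p$. Also $P_s\in\cA$ and $QP_s=P_sQ=0$, so $P_s\cA P_s\subseteq\Ker\delta$. As $\Phi$ is faithful on this corner, $\PB\cong p\cA_0p\otimes e\cA_ge$. The element $p\otimes e_0$ has ghost number zero and is not in $p\cA_0p\otimes e$.
\end{proof}

\section{BRST and Electromagnetism}\label{s:qem}

\subsection{Test functions}
We need only the following structure.
\begin{itemize}
\item A complex pre-Hilbert space with an orthogonal decomposition $\fD=\fD_t\oplus\fD_1\oplus\fD_2$, $\fD_1\ne\{0\}$, and projections $P_t,P_1,P_2$. The unphysical part is $\fD_u:=\fD_1\oplus\fD_2$.
\item A unitary involution $J=P_+-P_-$ of $\fD$ which exchanges $\fD_1$ and $\fD_2$ and is the identity on $\fD_t$.
\item An injective positive selfadjoint operator $Y$ in the completion of $\fD$, with $(1+Y)\fD=\fD$, which commutes on $\fD$ with $J,P_t,P_1,P_2$. We put $\|f\|_Y^2:=\ip f{Yf}$.
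\end{itemize}
As in \cite[\S4.2.2]{Co}, we regard $\fD$ as a real space carrying the \emph{covariant} symplectic form $\sigma_1(f,g):=\im\ip f{Jg}$ and the \emph{auxiliary} form $\sigma_2(f,g):=\im\ip fg$. By the spectral theorem,
\begin{equation}\label{eq:T}
\|T^nf\|+\|T^nf\|_Y\to0\quad(f\in\fD)\qquad\text{for}\quad T=\frac1{1+Y}\quad\text{and}\quad T=\frac{1-Y}{1+Y}.
\end{equation}
Since $f-(1+Y)^{-n}f\in Y\fD$, the space $Y\fD_j$ is dense in $\fD_j$ for $j=1,2$.

For QEM \cite[\S4.1]{Co}, $\fD$ consists of the $\C^4$-valued functions on the light cone whose components are finite sums of Schwartz functions times certain bounded factors. Here $J=\mathrm{diag}(-1,1,1,1)$, the space $\fD_t$ is transversal, $\fD_1$ consists of the multiples of $p_\mu$, and $Y$ is multiplication by $2|\mathbf p|^2$. The assumptions hold because $(1+2|\mathbf p|^2)^{\pm1}$ are multipliers of Schwartz space. Note that in this case $Y\fD_u\ne\fD_u$. Indeed, elements of $Y\fD$ tend to zero at the origin, while $\fD_1$ contains $p_\mu h(p)/|\mathbf p|$ for every Schwartz function $h$.

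\subsection{Resolvent Algebra}\label{ss:res}
For a nondegenerate symplectic space $(X,\sigma)$, the algebra $\cR(X,\sigma)$ is the universal unital $C^*$-algebra with generators $R(\lambda,f)$, $\lambda\in\R\setminus0$, $f\in X$, and relations
\begin{gather}
i\lambda R(\lambda,0)=1,\qquad R(\lambda,f)^*=R(-\lambda,f),\qquad\mu R(\mu\lambda,\mu f)=R(\lambda,f),\notag\\
R(\lambda,f)-R(\mu,f)=i(\mu-\lambda)R(\lambda,f)R(\mu,f),\label{eq:res}\\
[R(\lambda,f),R(\mu,g)]=i\sigma(f,g)R(\lambda,f)R(\mu,g)^2R(\lambda,f),\label{eq:ccr}\\
R(\lambda,f)R(\mu,g)=R(\lambda+\mu,f+g)\big[R(\lambda,f)+R(\mu,g)+i\sigma(f,g)R(\lambda,f)^2R(\mu,g)\big],\label{eq:sum}
\end{gather}
the last for $\lambda+\mu\ne0$. These imply $\|R(\lambda,f)\|\le|\lambda|^{-1}$. For $M\subseteq X$, let $\cR_0(M)$ be the $*$-algebra generated by the $R(\lambda,f)$ with $f\in M$. A representation is \emph{regular} if all $R(\lambda,f)$ are injective in it, and a state is regular if its GNS representation is. We use the following facts from \cite{BG2}.
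\begin{itemize}
\item[(R1)] In every representation, $\Ker R(\lambda,f)$ is a reducing subspace (Theorem 4.1).
\item[(R2)] In a regular representation, $R(\lambda,f)=(i\lambda-\phi(f))^{-1}$ for selfadjoint fields $\phi(f)$, and the unitaries $W(f):=e^{i\phi(f)}$ satisfy $W(f)W(g)=e^{-i\sigma(f,g)/2}W(f+g)$. The resolvents preserve the domain of $\phi(f)$, and there $[\phi(f),R(\lambda,g)]=i\sigma(f,g)R(\lambda,g)^2$ (Theorem 4.2).
\item[(R3)] Regular representations are faithful (Theorem 4.10).
\item[(R4)] Each linear $\ell:X\to\R$ defines an automorphism $\beta_\ell$, which in regular representations replaces $\phi(f)$ by $\phi(f)+\ell(f)$ (Proposition 3.7).
\end{itemize}

\subsection{Superderivation}
Let $\cA_g$ be the CAR algebra with annihilators $c(f)$, $f\in\fD_u$, and $\{c(f),c^*(g)\}=\ip f{Yg}$. Put $\alpha(c(f)):=c(Jf)$ and
\[
C(f):=\tfrac1{\sqrt2}\big(c(f)+c^*(Jf)\big),\qquad\text{so that}\qquad\{C(f),C(g)\}=\re\ip f{JYg}.
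\]
The ghost number of $C(f)$ is $1$ for $f\in\fD_2$ and $-1$ for $f\in\fD_1$. The two models of \cite{Co} are given by the following table, where $f\in\fD$, $g\in\fD_1$, $h\in\fD_2$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
&Model I (covariant)&Model II (auxiliary)\\\hline
$\cA_0$&$\cR(\fD,\sigma_1)$&$\cR(\fD,\sigma_2)$\\
$\alpha(R(\lambda,f))$&$R(\lambda,f)$&$R(\lambda,Jf)$\\
gauge field $A(f)$&$\phi(f)$&$\phi(P_+f)+i\phi(iP_-f)$\\
$\zeta(g)$&$R(1,Yg)C(g)$&$R(1,P_+Yg)R(1,iP_-Yg)C(g)$\\
further generators&$R(1,f)C(iP_2f)$&$C(h)$
\end{tabular}
\end{center}
In each model, $D_1$ is the $*$-algebra generated by the resolvents and the $\zeta(g)$, and $D$ is the algebra generated by $D_1$ and the last row. By \eqref{eq:res}, $D_1$ also contains the versions of $\zeta(g)$ with any nonzero real spectral parameters. In both models $A(f)^\dag=A(f)$ and $[A(f),A(f')]=i\sigma_1(f,f')$.

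For completeness we include the construction of $\delta$, by the finite mode method of \cite{BG1,Co}.

\begin{lemma}\label{lm:delta}
In each model the rules
\[
\delta A(f)=-iC(iP_2f),\qquad\delta C(u)=A(YP_1u),\qquad\delta R(\lambda,f)=R(\lambda,f)^2\theta(f),
\]
where $\theta(f):=\delta\phi(f)$, define a map $\delta:D\to D$ satisfying \eqref{eq:sd} and $\delta^2=0$. In Model II the Fock state $\omega_F$ is invariant, and
\begin{equation}\label{eq:theta}
\theta(f)=\tfrac1{\sqrt2}\big(c^*(P_1f)-c(P_2f)\big).
\end{equation}
\end{lemma}
\begin{proof}
We work in the Fock representation, using the complex structure $iJ$ for the bosons of Model I. It is faithful by (R3), and $\alpha$ and $\gamma$ are unitarily implemented in it. By (R2), the fields, resolvents and ghosts preserve the common domain of all products of fields, and so generate an algebra $\mathcal E$ of operators on it.

Let $S\subseteq\fD_1$ be a finite dimensional complex subspace, with orthogonal projection $P_S$ and a real basis $(e_j)$ orthonormal for $\re\ip\cdot\cdot$. Put $Q_S:=\sum_jA(e_j)C(Je_j)$. Then $Q_S^\dag=Q_S$, and $Q_S^2=0$ because the $A(e_j)$ commute and the $C(Je_j)$ anticommute. Moreover
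\begin{gather*}
[Q_S,A(f)]=-iC(iJP_SJf),\qquad\{Q_S,C(u)\}=A(P_SYu),\\
[Q_S,R(\lambda,f)]=R(\lambda,f)^2[Q_S,\phi(f)].
\end{gather*}
Each $\phi(f)$ is a linear combination of gauge fields. So for $B\in\mathcal E$, the operator $Q_SB-\gamma(B)Q_S$ is independent of $S$ once $S$ is large enough. We call it $\delta(B)$. The stated rules, \eqref{eq:sd} and $\delta^2=0$ then hold on $\mathcal E$. The generators of $D$ are mapped into $D$, by the identity $\phi(f)R(\lambda,f)=i\lambda R(\lambda,f)-1$.

In Model II we have $\phi(f)=(a(f)+a^*(f))/\sqrt2$ and $A(f)=(a(f)+a^*(Jf))/\sqrt2$. A complex orthonormal basis $(f_k)$ of $S$ therefore gives
\[
Q_S=\sum_k\big(a(f_k)c^*(f_k)+a^*(Jf_k)c(Jf_k)\big).
\]
This yields \eqref{eq:theta}. It also shows that $Q_S$ and $Q_S^*$ annihilate the vacuum, so $\omega_F\circ\delta=0$.
\end{proof}

\subsection{$T$-procedure}
A real subspace $L\subset X$ with $\sigma(L,L)=0$ defines the constraints $i\lambda R(\lambda,k)-1$, $k\in L$. We write $\fS_D(L)$ for their Dirac states and $L^\perp$ for the symplectic complement. The first assertion of (i) below is from \cite[Section 8]{BG2}.

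\begin{lemma}\label{lm:dirac}
For these constraints we have:
\begin{itemize}
\item[(i)] In $\pi_D$, $R(\lambda,f)=0$ for $f\notin L^\perp$, and $R(\lambda,f+k)=R(\lambda,f)$ for $f\in L^\perp$, $k\in L$. Moreover $\cP\cong\pi_D(\cR(X,\sigma))$.
\item[(ii)] If $L^\perp=X_t\oplus L$ with $X_t$ nondegenerate, then Dirac states exist and $\cP\cong\cR(X_t,\sigma)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i): Let $\omega\in\fS_D(L)$ and $\sigma(k,f)\ne0$ with $k\in L$. Applying $\omega$ to \eqref{eq:ccr} for the pair $k,f$ gives $\omega(R(\mu,f)^2)=0$ for all $\mu$. As $\partial_\mu R(\mu,f)=-iR(\mu,f)^2$ and $R(\mu,f)\to0$ for $|\mu|\to\infty$, we get $\omega(R(\mu,f))=0$. Then \eqref{eq:res} with $\lambda=-\mu$ gives $R(\mu,f)\Omega=0$, so $\pi_\omega(R(\mu,f))=0$ by (R1).

Hence $i\mu R(\mu,k)$ commutes with every generator in $\pi_\omega$. It fixes $\Omega$, so it equals $1$. For $f\in L^\perp$, relation \eqref{eq:sum} now reads $R(\lambda,f)=R(\lambda+\mu,f+k)(1+i\mu R(\lambda,f))$, and we let $\mu\to0$. Since the constraints vanish in $\pi_D$, all its vector states are Dirac states. Thus $\mathcal N=\mathcal D=\Ker\pi_D$ and $\mathcal O=\cR(X,\sigma)$.

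(ii): Define $\kappa(R(\lambda,t+k)):=R(\lambda,t)$ for $t\in X_t$, $k\in L$, and $\kappa(R(\lambda,f)):=0$ for $f\notin L^\perp$. This respects the defining relations. Within $L^\perp$ the reason is that $t+k\mapsto t$ is linear and preserves $\sigma$. If a test function lies outside $L^\perp$, both sides are sent to zero; for \eqref{eq:sum}, note that $f+g\notin L^\perp$ when exactly one of $f,g$ is in $L^\perp$.

So $\kappa$ is a $*$-homomorphism onto $\cR(X_t,\sigma)$. It annihilates the constraints, so every state of $\cR(X_t,\sigma)$ pulls back to a Dirac state. By (i), $\pi_D$ factors through $\kappa$. Hence $\Ker\pi_D=\Ker\kappa$.
\end{proof}

In Model I the Lorentz condition is $L=\fD_1$. In Model II it is a real subspace $L=\fT$ with $\sigma_2(\fT,\fT)=0$ and $\fD_u=\fT\oplus i\fT$ \cite[\S5.4.1]{Co}; any such subspace will do. As $\sigma_1(k,iJk)=\sigma_2(k,ik)=\|k\|^2$, we have $L^\perp=\fD_t\oplus L$ in both cases. The two forms agree on $\fD_t$, so in both models
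\begin{equation}\label{eq:P}
\cP\cong\cR_t:=\cR(\fD_t,\sigma_2).
\end{equation}
By (R3) we may regard $\cR_t$ as a subalgebra of $\cA_0$.

\section{$C^*$-BRST I}\label{s:I}

Given Lemma \ref{lm:dirac}, the covariant model is settled by the argument of \cite[\S5.3.6]{Co}. That argument identifies $\fS_D(Y\fD_1)$ with $\fS_D(\fD_1)$. Since $Y\fD_1$ may be smaller than $\fD_1$, we prove the result for both sets.

\begin{theorem}\label{th:I}
The set of BRST states of Model I is $\fS_D(Y\fD_1)\otimes\fS_g$, and $Q_\omega=0$ for each of them. Let $L$ be $\fD_1$ or $Y\fD_1$, let $\cP$ be its Dirac algebra, and let $\fS_W=\fS_D(L)\otimes\fS_g$. Then
\[
\cP\otimes1\subsetneq\PB\subseteq\cP\otimes\cA_g .
\]
\end{theorem}
\begin{proof}
For both choices, $L^\perp=\fD_t\oplus\fD_1$ and $\fS_D(L)\supseteq\fS_D(\fD_1)\ne\emptyset$. We have
\[
\delta\zeta(g)=iR(1,Yg)-1,\qquad\delta R(\lambda,f)=-iR(\lambda,f)^2C(iP_2f),
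\]
and $\delta$ vanishes on the other generators of $D$. If $\omega_1\otimes\omega_2$ is invariant, the contractions $iR(1,Yg)$ have expectation one and so fix $\Omega$. By homogeneity, $\omega_1\in\fS_D(Y\fD_1)$.

Conversely let $\omega\in\fS_D(Y\fD_1)\otimes\fS_g$. By Lemma \ref{lm:dirac}(i), both displayed elements vanish in $\pi_\omega$, so $\pi_\omega\circ\delta=0$. Also $\pi_\omega(\zeta(g))=-i\pi_\omega(C(g))$, so $\Omega$ is cyclic for $D_1$. Thus $\omega$ is a BRST state with $Q_\omega=0$ and $P_s=1$.

It follows that $\Phi$ is the tensor product of $\pi_D$ with a representation of the simple algebra $\cA_g$, and so $\Phi(\cA)=\cP\otimes\cA_g$. The resolvents with $P_2f=0$ lie in $\Ker\delta$, and their images generate $\cP\otimes1$. Finally $\zeta(g)^*\in\Ker\delta$, and for $g\ne0$ its image $i\otimes C(Jg)$ is not in $\cP\otimes1$.
\end{proof}

\section{$C^*$-BRST II}\label{s:II}

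To calculate $\PB$ in Model II, Costello intersects $D$ and $D_1$ with $\cR_0(\fD_t\cup\fD_u)\odot\cA_g$. Everything in this section holds word for word with either the full or the restricted domains.

For a regular state the cyclicity requirement is automatic with either choice. Indeed, $-\lambda\zeta(g/\lambda)\to C(g)$ strongly as $\lambda\to\infty$, and $W(f)=W(P_tf)W(f-P_tf)$, so $D_1$ is strongly dense in $\cA$. In particular $\omega_F$ is a BRST state. It is also \emph{strongly regular}, which means that the expectations of $W(s_1f_1)\cdots W(s_nf_n)$ are smooth in $s$. We put
\[
\fD_Y:=\fD_t\oplus Y\fD_u,\qquad\cB:=\cR_0(\fD_Y)\odot\cA_g .
\]

\subsection{Invariant states}
The next lemma is the main step. It is a bounded substitute for the fact that $\{Q,Q^*\}$ counts unphysical quanta \cite{KO,Sch}, which \cite{Co} applies to vectors in the domain of the fields. Here no such domain assumption is made, so the lemma applies to every vector of $\cH_s$. We write $a(f)=(\phi(f)+i\phi(if))/\sqrt2$ on the intersection of the two domains.

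\begin{lemma}\label{lm:vac}
Let $\nu$ be a regular invariant state with GNS vector $\psi$. Then $c(u)\psi=0$ and $a(Yu)\psi=0$ for all $u\in\fD_u$.
\end{lemma}
\begin{proof}
Fix $g\in\fD_1$ and let $k=Yg$. The selfadjoint operators $x=\phi(P_+k)$ and $y=\phi(iP_-k)$ commute, and $\delta C(g)=x+iy$. Put
\[
F_\varepsilon:=\frac{x-iy}{(1+\varepsilon^2x^2)(1+\varepsilon^2y^2)} .
\]
This is a linear combination of the products $R(\pm1/\varepsilon,P_+k)R(\pm1/\varepsilon,iP_-k)$. Hence $F_\varepsilon C(g)\in D$, and
\[
\delta(F_\varepsilon C(g))=(x+iy)F_\varepsilon+\big(\partial_xF_\varepsilon\,\theta(P_+k)+\partial_yF_\varepsilon\,\theta(iP_-k)\big)C(g).
\]
Apply $\nu$ and let $\varepsilon\downarrow0$. The function $(x+iy)F_\varepsilon$ increases to $x^2+y^2$, while $\nabla F_\varepsilon(x,y)=\nabla F_1(\varepsilon x,\varepsilon y)$ tends boundedly to $(1,-i)$. By \eqref{eq:theta}, $\theta(P_+k)-i\theta(iP_-k)=(c^*(k)-c(Jk))/\sqrt2$. Monotone and dominated convergence show that $\psi$ is in the domains of $x$ and $y$, and that
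\[
\|\phi(P_+k)\psi\|^2+\|\phi(iP_-k)\psi\|^2=\tfrac12\,\nu\Big(\big(c(Jk)-c^*(k)\big)\big(c(g)+c^*(Jg)\big)\Big).
\]
Add the same equation for $ig$, and use $\|\phi(f)\psi\|^2+\|\phi(if)\psi\|^2=2\|a(f)\psi\|^2+\|f\|^2$. The result is
\begin{align*}
2\sum_\pm\|a(P_\pm k)\psi\|^2+\|k\|^2&=\nu\big(c(Jk)c^*(Jg)-c^*(k)c(g)\big)\\
&=\|k\|^2-\nu\big(c^*(Jg)c(Jk)+c^*(k)c(g)\big).
\end{align*}
In terms of $q(g):=\|c(g)\psi\|^2+\|c(Jg)\psi\|^2$, the real part of this equation is
\begin{equation}\label{eq:key}
8\sum_\pm\|a(P_\pm Yg)\psi\|^2+q(g+Yg)=q(g-Yg).
\end{equation}
Thus $q(g)\le q(Tg)$ for all $g\in\fD_1$, where $T=(1-Y)(1+Y)^{-1}$. By \eqref{eq:T},
\[
q(g)\le q(T^ng)\le2\|T^ng\|_Y^2\to0 .
\]
So $q=0$, and \eqref{eq:key} gives $a(P_\pm Yg)\psi=0$. The vectors $P_\pm Yg$ span $Y\fD_u$.
\end{proof}

\begin{lemma}\label{lm:red}
For each $B\in\cB$ there is $b\in\cR_t$ such that $\nu(B)=\nu(b)$ for all regular invariant states $\nu$.
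\end{lemma}
\begin{proof}
Lemma \ref{lm:vac} gives $\nu(W(t)W(u)G)=\nu(W(t))\,\omega_F(W(u)G)$ for $t\in\fD_t$, $u\in Y\fD_u$ and $G\in\cA_g$. To see this, normal order the ghosts and apply the Stone--von Neumann theorem to the mode $\C u$. Also
\[
R(\lambda,f)=\int r_\lambda(s)W(sf)\,ds,\qquad r_\lambda(s):=-i\,\mathrm{sgn}(\lambda)\,e^{\lambda s}\,1_{\{\lambda s<0\}}.
\]
It suffices to treat $B=R(\lambda_1,t_1+u_1)\cdots R(\lambda_n,t_n+u_n)G$. For this element we obtain $\nu(B)=\nu(b_K)$, where
\begin{gather*}
b_K:=\int K(s)\,W(s_1t_1)\cdots W(s_nt_n)\,d^ns,\\
K(s):=\omega_F\big(W(s_1u_1)\cdots W(s_nu_n)G\big)\prod_jr_{\lambda_j}(s_j).
\end{gather*}
For every $K\in L^1(\R^n)$, the integral $b_K$ is an element of $\cR_t$ which does not depend on the regular representation. Indeed, if $K=r_{\mu_1}\otimes\dots\otimes r_{\mu_n}$, it is a product of resolvents. Such functions span a dense subspace of $L^1(\R^n)$, by uniqueness of the Laplace transform, and $\|b_K\|\le\|K\|_1$ on this subspace by (R3).
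\end{proof}

If $Y\fD_u=\fD_u$, then $D\subseteq\cB$ and one can go straight to Theorem \ref{th:II}. Otherwise, Liouville's theorem removes the remaining test functions from closed elements.

\begin{lemma}\label{lm:liou}
We have:
\begin{itemize}
\item[(i)] If $\ell:\fD\to\R$ is real linear and vanishes on $\fD_Y$, and $\nu$ is invariant, then $\nu\circ\beta_\ell$ is invariant.
\item[(ii)] The conclusion of Lemma \ref{lm:red} holds for every $B\in\Ker\delta$.
\end{itemize}
\end{lemma}
\begin{proof}
(i): The derivation $\partial:=\frac d{ds}\beta_{s\ell}|_{s=0}$ sends $R(\lambda,f)$ to $\ell(f)R(\lambda,f)^2$. It annihilates the other generators of $D$ and their images under $\delta$. So it preserves $D$ and commutes with $\delta$. For $B\in D$, the function $s\mapsto\nu(\beta_{s\ell}\delta B)$ is real analytic on $\R$, and its derivatives at zero are $\nu(\delta\partial^nB)=0$.

(ii): Write $B$ as a polynomial in ghosts and in resolvents with test functions $f_1,\dots,f_N$. For a complex linear functional $\chi$ on $\fD_1$ vanishing on $Y\fD_1$, put
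\[
m(f):=\chi(P_1f)-\overline{\chi(JP_2f)} .
\]
Then $m$ vanishes on $\fD_Y$. For $f\notin\fD_Y$, the $\chi$ with $m(f)=0$ form a proper real subspace, as one sees by comparing $\chi$ and $i\chi$. Finitely many proper subspaces cannot cover a real vector space, so we can fix $\chi$ with $m(f_j)\ne0$ whenever $f_j\notin\fD_Y$.

As $\ip{Y\cdot}{\cdot}$ is an inner product, there is $g\in\fD_1$ with $\chi=\frac12\ip{Yg}{\cdot}$ on the span of the vectors $P_1f_j$ and $JP_2f_j$. Then $[A(Yg),\phi(f_j)]=m(f_j)$, and so
\begin{equation}\label{eq:m}
[A(Yg),R(\lambda,f_j)]=m(f_j)R(\lambda,f_j)^2 .
\end{equation}
The graded commutator with $C(g)$ maps the generators of $D$ into $D$. Hence $B':=C(g)B-\gamma(B)C(g)$ lies in $D$. Since $\delta B=0$, we have $\delta B'=[A(Yg),B]$.

For $w\in\C$, let $\beta_w$ be the automorphism (R4) given by $\ell=\bar wm+w\bar m$. Let $\nu$ be regular and invariant. By \eqref{eq:m} and (i),
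\[
\frac\partial{\partial\bar w}\,\nu(\beta_wB)=\nu\big(\beta_w[A(Yg),B]\big)=\nu(\beta_w\delta B')=0 .
\]
So $\nu(\beta_wB)$ is an entire function of $w$. It is bounded by $\|B\|$, hence constant.

Now let $w\to\infty$ along a ray on which $\re(\bar wm(f_j))\ne0$ for all $f_j\notin\fD_Y$. For these $f_j$, the shifted resolvents tend strongly to zero, and the other resolvents are fixed. Therefore $\nu(B)=\nu(B_0)$, where $B_0\in\cB$ is obtained by deleting every monomial that involves some $f_j\notin\fD_Y$. As $B_0$ does not depend on $\nu$, Lemma \ref{lm:red} completes the proof.
\end{proof}

\subsection{Physical algebra}
Call a regular state $\omega$ \emph{continuous on $\fD_u$} if $\omega(W(u))\to1$ as $\|u\|\to0$ in $\fD_u$. Every regular state that is Fock on $\fD_u$ has this property.

\begin{theorem}\label{th:II}
Let $\fS_W$ be any nonempty set of regular BRST states of Model II, e.g.\ the set of strongly regular ones. Then:
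\begin{itemize}
\item[(i)] $\PB$ is a $C^*$-algebra, and there are $*$-isomorphisms
\[
\PB\cong\cR(\fD_t,\sigma_2)\cong\cP .
\]
\item[(ii)] The two involutions agree on $\PB$, i.e.\ $\Phi(B^\dag)=\Phi(B)^*$ for $B\in\Ker\delta$.
\item[(iii)] Let $\omega\in\fS_W$. If $Y\fD_u=\fD_u$, or if $\omega$ is continuous on $\fD_u$, then $\cH_s=\overline{\cR_t\Omega}$ and the physicality condition holds.
\end{itemize}
\end{theorem}
\begin{proof}
(i): By \eqref{eq:theta}, the even $*$-algebra $\cR_0(\fD_t)$ lies in $\Ker\delta$. By Lemma \ref{lm:charge}(iii), $\Phi$ restricts to a nonzero subrepresentation of a regular representation of $\cR_t$. This restriction is faithful by (R3).

Let $B\in\Ker\delta$ or $B\in\cB$, and take $b\in\cR_t$ from Lemma \ref{lm:liou} or Lemma \ref{lm:red}. The vector states of $\cH_s$ are regular, and they are invariant by Lemma \ref{lm:charge}(ii). They therefore vanish on $B-b$, and polarization gives
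\begin{equation}\label{eq:Bb}
\Phi(B)=\Phi(b).
\end{equation}
Hence $\Phi(\cR_0(\fD_t))\subseteq\Phi(\Ker\delta)\subseteq\Phi(\cR_t)$. Take closures and use \eqref{eq:P}.

(ii): If $\nu$ is regular and invariant, then so is $\nu\circ\alpha$, by \eqref{eq:sd}. As $\alpha$ is the identity on $\cR_t$, we get $\nu(B^\dag)=\overline{\nu(\alpha(B))}=\overline{\nu(b)}=\overline{\nu(B)}$. Polarize again.

(iii): In either case $\Omega$ is cyclic for $\cB$. In the second case the reason is that $W$ is strongly continuous on $\fD_u$, by the Weyl relations, and $Y\fD_u$ is dense in $\fD_u$. By \eqref{eq:Bb}, $\cH_s=\overline{P_s\cB\Omega}=\overline{\cR_t\Omega}$. On this space $J_\omega=1$.
\end{proof}

The hypothesis of (iii) cannot be dropped, as the following example shows. The example is not needed for the proofs above.

\begin{example}\label{ex:counter}
Suppose $Y\fD_u\ne\fD_u$, as for QEM. Take $g\in\fD_1\setminus Y\fD_1$ and put $f=g-Jg$. Choose a real linear $\ell$ vanishing on $\fD_Y$ with $\ell(f)=1$. Replacing $\ell$ by $\frac12(\ell-\ell\circ J)$, we may assume $\ell\circ J=-\ell$. Then
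\[
\omega:=\tfrac12(\omega_F\circ\beta_\ell+\omega_F\circ\beta_{-\ell})
\]
is $\alpha$-invariant and strongly regular, and its ghost factor is the Fock state. By Lemma \ref{lm:liou}(i) it is a BRST state. We realize it by the vector $\Omega=2^{-1/2}(\Omega_F\oplus\Omega_F)$ in the direct sum of the two shifted Fock representations.

Let $f_n=(1+Y)^{-n}f$ and $B_n=R(1,f_n)-R(1,-f_n)$. Then $\ell(f_n)=1$ and $\alpha(B_n)=-B_n$. By \eqref{eq:T} and \eqref{eq:theta},
\[
\|\delta B_n\|\to0,\qquad B_n\Omega\to\psi:=2^{-1/2}\big((-\Omega_F)\oplus\Omega_F\big).
\]
So $\overline Q_\omega\psi=0$ and $J_\omega\psi=-\psi$. Since $J_\omega\overline Q_\omega J_\omega\subseteq Q_\omega^*$, we also have $Q_\omega^*\psi=0$. Thus $\cH_s$ contains a vector of negative Krein norm.
\end{example}

\begin{remark}
It follows that physicality holds for all strongly regular BRST states exactly when $Y\fD_u=\fD_u$. The unconditional claim in \cite{Co} comes from the assertion in its \S5.4.3 that all these states are Fock on $\fD_u$. The argument there takes $Q_S$ to implement $\delta$ on the modes in $S\oplus JS$. But $\{Q_S,C(g)\}=A(P_SYg)$, so this requires $YS\subseteq S$. Theorem \ref{th:II}(iii) covers every state for which that assertion is true.
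\end{remark}

\section{Results and Conclusion}

Theorems \ref{th:ham}, \ref{th:I} and \ref{th:II} establish the three parts of the comparison. In each case the outcome is decided by the vanishing of one kind of expectation value:
\begin{itemize}
\item In Hamiltonian BRST, $\delta(G_a\rho_a)$ imposes the Dirac constraints, and at least two ghost states remain.
\item In the covariant model, $\delta\zeta(g)$ imposes the constraints so strongly that the charge vanishes, and ghosts survive.
\item In the auxiliary model, $\delta(F_\varepsilon C(g))$ forces both the ghosts and the unphysical modes in $Y\fD_u$ into the vacuum. Only the transversal algebra remains.
\end{itemize}
The last argument shows that the equivalence requires neither strong regularity nor a restriction of the domain of $\delta$. Positivity of the physical space is a finer property. For the QEM test functions it depends on the infrared behaviour of the state, whereas the physical algebra does not.

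\end{document}
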